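\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\sy}{\mathfrak{s}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Commuting tuples of unitriangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d \geq 3$, the group of $n \times n$ unitriangular matrices over
$\mathbb{F}_q$ is shown to have $q^{dn^2/4+O(dn)}$ commuting $d$-tuples,
uniformly in $q$. The same formula is false for $d=2$. The proof grows a
commuting triple one column at a time and constructs a supermartingale from
ranks of Koszul maps. We also treat symplectic and orthogonal groups. As
applications we find the leading term of the dimension of the variety of
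commuting strictly triangular $d$-tuples, and of the Krull dimension of the
cohomology of the corresponding Frobenius kernels.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $c_d(G)$ be the number of $d$-tuples of pairwise
commuting elements of $G$. By Burnside's lemma, $c_d(G)/|G|$ is the number of
commuting $(d-1)$-tuples up to simultaneous conjugation. In particular
$c_2(G)/|G|$ is the number $k(G)$ of conjugacy classes. This paper concerns the
group $U_n(q)$ of upper triangular $n \times n$ matrices over $\mathbb{F}_q$
with ones on the diagonal, a Sylow subgroup of $GL_n(q)$. One source of
commuting tuples is the abelian subgroup
\begin{equation} \label{block}
\left\{ \begin{pmatrix} I & B \\ 0 & I \end{pmatrix} :
B \mbox{ has size } \lfloor n/2 \rfloor \times \lceil n/2 \rceil \right\},
\end{equation}
which goes back to Schur \cite{Sc}. It shows that
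$c_d(U_n(q)) \geq q^{d \lfloor n^2/4 \rfloor}$.

The growth of $c_d(U_n(q))$ with $n$ has been studied since Higman \cite{H}
considered $d=2$ in his work on the enumeration of $p$-groups. The best bounds
in the literature that we know of are Higman's lower bound and Soffer's upper
bound.

\begin{theorem} \label{higman} (\cite{H}, \cite{So}) For fixed $q$ and
$n \rightarrow \infty$,
\[ q^{(\frac{1}{12}+o(1))n^2} \leq k(U_n(q)) \leq q^{(\frac{7}{64}+o(1))n^2}. \]
\end{theorem}

So there are at least $q^{(7/12+o(1))n^2}$ commuting pairs, far more than the
subgroup (\ref{block}) supplies. Less is known for longer tuples. Kaur, Sharma
and Singh \cite{KSS} enumerate them for $n \leq 5$. Theorem \ref{higman} and
Shearer's inequality give the upper bound $q^{(39/128+o(1))dn^2}$, and no
estimate for pairs could push this argument below the exponent $7dn^2/24$.

The problem has a geometric form. Let $\uu_n$ be the space of strictly upper
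triangular $n \times n$ matrices, and let $C_d(\uu_n)$ be the variety of
commuting $d$-tuples in $\uu_n$. Goodwin and R\"ohrle \cite{GR} study the case
$d=2$. For general $d$, work of Suslin, Friedlander and Bendel \cite{SFB1},
\cite{SFB2} ties varieties of this kind to the cohomology of Frobenius kernels.
The closest result on dimensions is due to Levy, Ngo and \v{S}ivic.

\begin{theorem} \label{lns} (\cite{LNS}) Over an algebraically closed field of
characteristic other than $2$ and $3$, the variety of commuting $d$-tuples of
nilpotent $n \times n$ matrices has dimension $(d+1) \lfloor n^2/4 \rfloor$ when
$n \geq 4$ and $d \geq 7$. \end{theorem}

In this range $\dim C_d(\uu_n)$ therefore lies between $d \lfloor n^2/4 \rfloor$
and $(d+1) \lfloor n^2/4 \rfloor$. Each of these estimates leaves the coefficient
of $n^2$ undetermined. Our main result determines it for all $d \geq 3$.

\begin{theorem} \label{main} There is an absolute constant $C$ such that for all
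prime powers $q$, all $n \geq 1$ and all $d \geq 3$,
\[ q^{d \lfloor n^2/4 \rfloor} \leq c_d(U_n(q)) \leq q^{dn^2/4+Cdn}. \]
\end{theorem}

\begin{cor} \label{dimension} Over any algebraically closed field, for all
$n \geq 1$ and $d \geq 3$,
\[ d \lfloor n^2/4 \rfloor \leq \dim C_d(\uu_n) \leq dn^2/4+Cdn. \]
\end{cor}

By Theorem \ref{higman}, the hypothesis $d \geq 3$ in Theorem \ref{main} cannot
be dropped. We prove nothing new about $d=2$, and we do not identify the term of
order $n$.

The essential case is $d=3$. A commuting triple in $\uu_n$ is built along the
chain $\uu_1 \subset \uu_2 \subset \cdots \subset \uu_n$ by adding one column to
each matrix at a time. For a single matrix, this is the process that Borodin
\cite{B} used to study Jordan form. For a triple of size $j$, the admissible new
columns form a vector space of dimension $3j-r$, where $r$ is the rank of the
middle map of the Koszul complex. A triple with small $r$ has many extensions, so
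one would like to show that few of them keep $r$ small. This is false when some
pair of linear combinations of the three matrices has unusually small rank. We
therefore replace $r/3$ by the minimum $\rho$ of a list of rank statistics which
detect such pairs. The function $3\rho(j-\rho)$ then controls every step of the
process, and it never exceeds $3j^2/4$.

The same estimate applies to symplectic and orthogonal groups.

\begin{theorem} \label{classical} Let $q$ be a power of an odd prime $p$. Let
$S_N(q)$ be a Sylow $p$-subgroup of the isometry group of a nondegenerate
symmetric or alternating form of Witt index $\lfloor N/2 \rfloor$ on
$\mathbb{F}_q^N$. Then for $d \geq 3$,
\[ c_d(S_N(q)) = q^{dN^2/8+O(dN)}. \]
\end{theorem}

Here and below, all constants implied by $O(\cdot)$ are absolute. In particular
they do not depend on $q$.

Section \ref{grow} describes the growth process and counts the extensions of a
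triple for which a given rank fails to increase. Section \ref{super} combines
these counts into a supermartingale and settles the case of triples. Section
\ref{tuples} deduces Theorem \ref{main} and Corollary \ref{dimension}, and
Section \ref{forms} proves Theorem \ref{classical}. Section \ref{apps} gives
consequences for Drinfeld doubles, Morava $K$-theory and Frobenius kernels.

\section{Growing commuting triples} \label{grow}

This section is linear algebra. We attach some ranks to a commuting triple and
examine how they change when a column is added.

Let $k=\mathbb{F}_q$, $E=k^3$ and $V=k^j$. Let $\T_j$ be the set of commuting
triples $X=(x_1,x_2,x_3)$ in $\uu_j$ over $k$, so that $\T_0$ has one element. We
regard $X$ as the tensor $\sum_s x_s \otimes e_s$, where $e_1,e_2,e_3$ is a basis
of $E$. Changing this basis replaces the $x_s$ by linear combinations, which
again commute, and we do so freely. For $v \in V$ write
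$Xv=\sum_s x_s v \otimes e_s$, and define
\[ \delta: V \otimes E \rightarrow V \otimes \Lambda^2 E, \qquad
\delta(v \otimes f) = Xv \wedge f. \]
If $m=\sum_s m_s \otimes e_s$, the coefficient of $e_s \wedge e_t$ in $\delta(m)$
is $x_s m_t - x_t m_s$. So in suitable bases $\delta$ is the block matrix
\begin{equation} \label{koszul}
\begin{pmatrix} 0 & -x_3 & x_2 \\ x_3 & 0 & -x_1 \\ -x_2 & x_1 & 0 \end{pmatrix},
\end{equation}
which is also familiar from the theory of tensor rank \cite{St}, \cite{O}. Put
\[ Z=Z(X)=\ker \delta, \qquad r=r(X)=\rk \delta. \]

For $m \in V \otimes E$, let $X^m$ be the triple of matrices
$\left( \begin{smallmatrix} x_s & m_s \\ 0 & 0 \end{smallmatrix} \right)$. These
commute exactly when $m \in Z$. Thus each element of $\T_{j+1}$ equals $X^m$ for
a unique $X \in \T_j$ and $m \in Z(X)$. We call it an extension of $X$. The
number of extensions is $|Z|=q^{3j-r}$. For any function $\sigma$ of triples we
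write $\Delta \sigma=\sigma(X^m)-\sigma(X)$.

Define
\[ L(m)=\{ f \in E : m \wedge f \in \im \delta \}, \qquad \ell(m)=\dim L(m). \]
Passing from $X$ to $X^m$ enlarges $\im \delta$ by the vectors $m \wedge f$ with
$f \in E$. Hence
\begin{equation} \label{dr} \Delta r = 3-\ell(m). \end{equation}

Next we attach two ranks to each line and each plane of $E$ (that is, to each
subspace of dimension 1 or 2). For a line $P$, choose the basis so that
$P=\langle e_1 \rangle$ and put
\[ a_P=\dim (x_2V+x_3V), \qquad b_P=\dim \{ (x_2v,x_3v) : v \in V \}. \]
These numbers depend only on the span of $x_2,x_3$, which is determined by $P$.
The definition also makes sense for lines over the algebraic closure $\bar{k}$.

For a plane $P$, let $a_P$ and $b_P$ be the maxima of $a_F$ and $b_F$ over all
lines $F \subset P \otimes \bar{k}$. These lines form a projective line and rank
is lower semicontinuous, so all but finitely many $F$ attain both maxima. Call
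$F$ {\it generic} in $P$ if it attains both maxima for $X$ and for each of the
finitely many extensions of $X$. There are infinitely many generic lines.

\begin{lemma} \label{increments} Let $P$ be a line or a plane of $E$. Then
$b_P \leq 2a_P$, and for each $m \in Z$ the pair $(\Delta a_P,\Delta b_P)$ is one
of $(0,0)$, $(0,1)$, $(1,1)$, $(2,1)$. \end{lemma}

\begin{proof} By passing to a generic line we may assume that
$P=\langle e_1 \rangle$. Then $b_P \leq \rk x_2+\rk x_3 \leq 2a_P$. The extension
adjoins the vectors $m_2,m_3$ to the space defining $a_P$, and the single vector
$(m_2,m_3)$ to the space defining $b_P$. If $\Delta b_P=0$, then
$(m_2,m_3)=(x_2v,x_3v)$ for some $v$, and so $\Delta a_P=0$. \end{proof}

The next lemma contains all the counting that will be needed.

\begin{lemma} \label{counts} Let $X \in \T_j$, let $P$ be a line or a plane of
$E$, and write $a=a_P$, $b=b_P$. The number of $m \in Z$ satisfying each
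condition below is at most the stated quantity.
\begin{enumerate}
\item $P \subseteq L(m)$: at most $q^{j+r-a-b}$.
\item $\ell(m)=3$: at most $q^r$.
\item $\Delta a_P=0$: at most $q^{j+2a-b}$.
\item $\Delta b_P=0$: at most $q^j$, and at most $q^{2b}$ if $P$ is a plane.
\item $\Delta b_P=0$ and $\ell(m) \geq 2$, where $P$ is a line: at most
$q^{3+b+(r+\min(a,b))/2}$.
\item $\Delta b_P=0$ and $\ell(m)=3$, where $P$ is a line: at most
$q^{b+(r-a)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof} If $P$ is a line, choose the basis so that $P=\langle e_1 \rangle$.
If $P$ is a plane, extend scalars to $\bar{k}$ and let $e_1$ span a generic line
in $P$. Bounds on dimensions over $\bar{k}$ are enough, because a
$\bar{k}$-subspace of dimension $D$ contains at most $q^D$ vectors defined over
$k$.

We make two observations. First, let $\pi(m)=(m_2,m_3)$. The kernel of $\pi$ on
$Z$ is $(\ker x_2 \cap \ker x_3) \otimes e_1$, which has dimension $j-b$. Second,
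let $I_1$ consist of the elements of $\im \delta$ whose coefficient of
$e_2 \wedge e_3$ is zero. On $\im \delta$ this coefficient ranges over
$x_2V+x_3V$, so $\dim I_1=r-a$.

In part 1 we have $m \wedge e_1 \in I_1$, and $m \wedge e_1$ determines $\pi(m)$
linearly. So $m$ is confined to a subspace of dimension at most $(r-a)+(j-b)$.

For part 2, let $T$ be the subspace of all $m \in Z$ with $L(m)=E$. Let $(s,t,u)$
be a cyclic shift of $(1,2,3)$. Let $I_s$ consist of the elements of $\im \delta$
with zero coefficient of $e_t \wedge e_u$, and let
$J_s=\im \delta \cap (V \otimes (e_s \wedge e_t))$. The map
$m \mapsto m \wedge e_s$ sends $T$ into $I_s$. Its kernel lies in
$V \otimes e_s$, and $m \mapsto m \wedge e_t$ embeds this kernel in $J_s$. Hence
$\dim T \leq \dim I_s+\dim J_s$. The spaces $I_1,I_2,I_3$ have zero intersection,
so their dimensions sum to at most $2r$. The spaces $J_1,J_2,J_3$ are
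independent, so their dimensions sum to at most $r$. Adding the three
inequalities gives $\dim T \leq r$.

In part 3, $\pi(m)$ lies in $(x_2V+x_3V)^2$, which gives dimension at most
$2a+(j-b)$.

In part 4, $\pi(m)$ lies in the $b$-dimensional space
$\{(x_2v,x_3v) : v \in V\}$, which gives dimension at most $b+(j-b)$. If $P$ is a
plane, take two distinct generic lines $F,F'$ in $P$. The images of $m$ in
$V \otimes (E/F)$ and $V \otimes (E/F')$ each lie in a fixed space of dimension
$b$, and together they determine $m$. This gives dimension at most $2b$.

In part 5, $L(m)$ contains a line different from $P$. There are fewer than $q^3$
lines, so we may fix this one and take it to be $\langle e_2 \rangle$. The
$m \in Z$ with $\Delta b_P=0$ and $e_2 \in L(m)$ form a subspace. Its image under
$\pi$ has dimension at most $b$, and $m \mapsto m \wedge e_2$ embeds the kernel
of $\pi$ on this subspace in
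$J_1=\im \delta \cap (V \otimes (e_1 \wedge e_2))$. On $\im \delta$ the
coefficient of $e_1 \wedge e_2$ lies in $x_1V+x_2V$, so
\[ \dim J_1 \leq \rk x_1+\rk x_2 \leq \rk x_1+\min(a,b). \]
The coefficient of $e_1 \wedge e_3$ ranges over $x_1V+x_3V$ and vanishes on
$J_1$, so
\[ \dim J_1 \leq r-\rk x_1. \]
Averaging gives $\dim J_1 \leq (r+\min(a,b))/2$, which proves part 5.

In part 6 the vectors $m$ again form a subspace whose image under $\pi$ has
dimension at most $b$. Write the kernel of $\pi$ on this subspace as
$W \otimes e_1$. Then $W \otimes (e_1 \wedge e_2)$ and
$W \otimes (e_1 \wedge e_3)$ are independent subspaces of $I_1$. Hence
$2 \dim W \leq r-a$. \end{proof}

\section{A supermartingale} \label{super}

We now combine the ranks of Section \ref{grow} into one function and use it to
count triples.

By a {\it statistic} we mean one of the following functions of a triple
$X \in \T_j$.
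\begin{enumerate}
\item[(A)] $\sigma=j/2$.
\item[(B)] $\sigma=r/3$.
\item[(C)] $\sigma=\mu$, where $P$ is a plane of $E$ and $\mu$ is either $b_P$ or
$(a_P+b_P)/2$.
\item[(D)] $\sigma=r/6+\mu/2$, where $P$ is a line of $E$ and $\mu$ is either
$b_P$ or $(a_P+b_P)/2$.
\end{enumerate}
There are $2+4(q^2+q+1)=q^{O(1)}$ statistics, each defined on triples of all
sizes. By (\ref{dr}) and Lemma \ref{increments}, every increment $\Delta \sigma$
is a multiple of $1/12$ in the interval $[0,3/2]$. Define
\[ \rho(X)=\min_{\sigma} \sigma(X), \qquad \tau(X)=j-2\rho(X), \qquad
\Phi(X)=3\rho(X)(j-\rho(X)). \]
Because of (A), we have $0 \leq \rho \leq j/2$ and $\tau \geq 0$. Also
$\Phi \leq 3j^2/4$.

If $j$ increases by 1 and $\rho$ increases by $\theta$, then $\Phi$ increases by
$3\rho+3\tau\theta$, up to a bounded error. Proposition \ref{key} says that this
quantity also bounds the logarithm of the number of corresponding extensions.

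\begin{prop} \label{key} Let $X \in \T_j$, and let $\sigma$ be a statistic with
$\sigma(X) \leq \rho(X)+3$. Then for each $\theta \geq 0$,
\[ |\{ m \in Z : \Delta \sigma=\theta \}| \leq q^{3\rho+3\tau\theta+O(1)}, \]
where $\rho=\rho(X)$ and $\tau=\tau(X)$. \end{prop}

\begin{proof} Divide $Z$ into classes according to the value of $\ell=\ell(m)$
and, if $\sigma$ has type (C) or (D), the pair $(\Delta a_P,\Delta b_P)$. There
are at most 16 classes, and $\Delta \sigma$ is constant on each. Fix a nonempty
class with $\Delta \sigma=\theta$, and write its size as $q^{3\rho+H}$. We use
$\lesssim$ for an inequality which holds up to an additive absolute constant. The
goal is to show that $H \lesssim 3\tau\theta$.

Put $\eta=r-3\rho$, which is nonnegative because of (B). Since $\rho$ is at most
every statistic, each line $F$ satisfies $a_F+b_F \geq 2\rho-2\eta/3$, and each
plane $F$ satisfies $a_F+b_F \geq 2\rho$. Now use $j=2\rho+\tau$. The formula for
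$|Z|$, part 1 of Lemma \ref{counts} summed over all lines, the same part summed
over all planes, and part 2 give respectively
\begin{align}
H &\leq 3\tau-\eta && \mbox{always,} \label{h0} \\
H &\lesssim \tau+5\eta/3 && \mbox{if } \ell \geq 1, \label{h1} \\
H &\lesssim \tau+\eta && \mbox{if } \ell \geq 2, \label{h2} \\
H &\leq \eta && \mbox{if } \ell=3. \label{h3}
\end{align}

Suppose that $\sigma$ has type (A). Then $\tau \leq 6$, so $H \lesssim 0$ by
(\ref{h0}).

Suppose that $\sigma$ has type (B). Then $\eta \leq 9$ and
$3\tau\theta=(3-\ell)\tau$. The cases $\ell=0,1,2,3$ follow from (\ref{h0}),
(\ref{h1}), (\ref{h2}), (\ref{h3}) in turn.

For the other two types, write $a=a_P(X)$ and $b=b_P(X)$. By Lemma
\ref{increments}, either $\Delta \mu \geq 1$, or $\Delta \mu=1/2$, or
$\Delta \mu=0$. In the last case $\Delta b_P=0$. If $\Delta \mu=1/2$, then
$\mu=(a+b)/2$ and $\Delta a_P=0$. Comparing $\sigma$ with the other statistic
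attached to $P$ then shows that $a \lesssim b$, so $2a-b \lesssim \mu$. By part 3
of Lemma \ref{counts},
\begin{equation} \label{half}
H \lesssim j+\mu-3\rho = \tau+\mu-\rho \qquad \mbox{if } \Delta \mu=1/2.
\end{equation}

Suppose that $\sigma$ has type (C), so that $\mu \lesssim \rho$ and
$\theta=\Delta \mu$. If $\theta \geq 1$, use (\ref{h0}). If $\theta=1/2$, then
(\ref{half}) gives $H \lesssim \tau$. If $\theta=0$, then part 4 of Lemma
\ref{counts} gives $3\rho+H \leq 2b$. Since $b \leq 2a$, both choices of $\mu$
satisfy $2b \leq 3\mu$. So $H \lesssim 0$.

Finally suppose that $\sigma$ has type (D). Now
\[ \mu=2\sigma-\frac{r}{3} \lesssim \rho-\frac{\eta}{3}, \qquad
3\tau\theta=\left( \frac{3-\ell}{2}+\frac{3\Delta \mu}{2} \right) \tau. \]
We take the three possibilities for $\Delta \mu$ separately.

{\it Case 1: $\Delta \mu \geq 1$.} It is enough to show that
$H \lesssim (3-\ell/2)\tau$. For $\ell=0$ this follows from (\ref{h0}). For
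$\ell=1$, adding $5/8$ times (\ref{h0}) to $3/8$ times (\ref{h1}) gives
$H \lesssim 9\tau/4$. For $\ell=2$, the average of (\ref{h0}) and (\ref{h2})
gives $H \lesssim 2\tau$. For $\ell=3$, the average of (\ref{h0}) and (\ref{h3})
gives $H \leq 3\tau/2$.

{\it Case 2: $\Delta \mu=1/2$.} By (\ref{half}), $H \lesssim \tau-\eta/3$. This
suffices for $\ell \leq 2$, where $3\tau\theta \geq 5\tau/4$. For $\ell=3$,
adding $3/4$ times this bound to $1/4$ times (\ref{h3}) gives
$H \lesssim 3\tau/4=3\tau\theta$.

{\it Case 3: $\Delta \mu=0$.} We must show that $H \lesssim (3-\ell)\tau/2$. Part
4 of Lemma \ref{counts} gives $H \leq \tau-\rho$, which suffices for
$\ell \leq 1$. For $\ell=2$, note that $b+\min(a,b)/2 \leq 2\mu$ for both choices
of $\mu$. So part 5 gives
\[ 3\rho+H \lesssim 2\mu+r/2 \leq 4\sigma \lesssim 4\rho. \]
Thus $H \lesssim \rho$, and averaging with $H \leq \tau-\rho$ gives
$H \lesssim \tau/2$. For $\ell=3$, the inequality $b \leq 2a$ implies that
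$b-a/2 \leq 3\mu/2$ for both choices of $\mu$. So part 6 gives
\[ 3\rho+H \leq 3\mu/2+r/2=3\sigma \lesssim 3\rho, \]
and $H \lesssim 0$. \end{proof}

Now grow a random sequence $X_0,X_1,\ldots$ with $X_j \in \T_j$, by choosing
$X_{j+1}$ uniformly among the extensions of $X_j$. Let
$W_j=\prod_{i<j} |Z(X_i)|$. A triple determines all of its predecessors, so $W_j$
is the reciprocal of the probability of reaching $X_j$. Hence for any function
$g$ on $\T_j$,
\begin{equation} \label{weight}
\mathbb{E}(W_j \, g(X_j))=\sum_{X \in \T_j} g(X).
\end{equation}

\begin{theorem} \label{supermart} There is an absolute constant $C_0$ such that
the sequence $W_j \, q^{-\Phi(X_j)-C_0 j}$ is a supermartingale. Consequently
\[ \sum_{X \in \T_n} q^{-\Phi(X)} \leq q^{C_0 n}. \] \end{theorem}

\begin{proof} The first assertion says that for every $X \in \T_j$,
\begin{equation} \label{onestep}
\sum_{m \in Z(X)} q^{-\Phi(X^m)} \leq q^{-\Phi(X)+C_0}.
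\end{equation}
Write $\rho=\rho(X)$ and $\tau=\tau(X)$. For each $m \in Z(X)$, choose a
statistic $\sigma$ with $\sigma(X^m)=\rho(X^m)$, and let $\theta=\Delta \sigma$.
All increments lie in $[0,3/2]$, so
\[ \sigma(X) \leq \rho(X^m) \leq \rho+3/2. \]
Thus Proposition \ref{key} applies to $\sigma$. Moreover
$\rho+\theta \leq \rho(X^m) \leq (j+1)/2$, and $z(j+1-z)$ is increasing for
$z \leq (j+1)/2$. Therefore
\[ \Phi(X^m) \geq 3(\rho+\theta)(j+1-\rho-\theta)
=\Phi(X)+3\rho+3\tau\theta+3\theta(1-\theta). \]
By Proposition \ref{key}, the vectors $m$ assigned to a given pair
$(\sigma,\theta)$ contribute at most $q^{-\Phi(X)+O(1)}$ to the sum. There are
$q^{O(1)}$ pairs, which proves (\ref{onestep}). The second assertion follows from
(\ref{weight}), since $W_0=1$ and $\Phi(X_0)=0$. \end{proof}

\begin{cor} \label{triples} One has $|\T_n| \leq q^{3n^2/4+C_0n}$. Moreover, for
each integer $c$ with $0 \leq c \leq n/2$, the number of $X \in \T_n$ with
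$r(X) \leq 3c$ is $q^{3c(n-c)+O(n)}$. \end{cor}

\begin{proof} We have $\Phi \leq 3n^2/4$ on $\T_n$. If $r \leq 3c$, then
$\rho \leq c$ and $\Phi \leq 3c(n-c)$. So both upper bounds follow from Theorem
\ref{supermart}. For the lower bound, consider the triples supported on the first
$n-c$ rows and the last $c$ columns. There are $q^{3c(n-c)}$ of them, they
commute, and for each of them (\ref{koszul}) has at most $3c$ nonzero columns.
\end{proof}

{\bf Remark:} The statistics (A) and (B) would not be enough. Take $j$ even,
$x_2=x_3=0$, and $x_1$ of rank $j/2$ with $x_1^2=0$. Then $r=j$, and all $q^{2j}$
vectors $m \in Z$ have $e_1 \in L(m)$, so that $\Delta r \leq 2$. With $r/3$ in
place of $\rho$, Proposition \ref{key} would allow only $q^{5j/3+O(1)}$ such
vectors.

\section{Tuples of any length} \label{tuples}

Here we pass from triples to $d$-tuples, and from counting points to dimension.
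The first step uses the following form of Shearer's inequality.

\begin{lemma} \label{shearer} (\cite{CGFS}) Let $G$ be a finite set and
$A \subseteq G^d$. Let $F_1,\ldots,F_h$ be subsets of $\{1,\ldots,d\}$ such that
each index lies in at least $t$ of them, and let $A_i$ be the projection of $A$
to the coordinates in $F_i$. Then $|A|^t \leq \prod_i |A_i|$. \end{lemma}

\begin{proof}[Proof of Theorem \ref{main}] The lower bound comes from
(\ref{block}). The bijection $x \mapsto 1+x$ from $\uu_n$ to $U_n(q)$ preserves
commutation in both directions, so $c_3(U_n(q))=|\T_n|$. Apply Lemma
\ref{shearer} to the commuting $d$-tuples of a finite group $G$, using the $d$
sets $\{i,i+1,i+2\}$ with indices taken mod $d$. Each index is covered three
times, so
\begin{equation} \label{reduce} c_d(G) \leq c_3(G)^{d/3}. \end{equation}
Corollary \ref{triples} now gives the upper bound with $C=C_0/3$. \end{proof}

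\begin{proof}[Proof of Corollary \ref{dimension}] The tuples supported on the
block $B$ of (\ref{block}) form a linear subspace of $C_d(\uu_n)$ of dimension
$d \lfloor n^2/4 \rfloor$. For the upper bound, note that $C_d(\uu_n)$ is defined
over $\mathbb{Z}$, so its dimension $D$ depends only on the characteristic. In
characteristic $p$, the Lang--Weil estimate \cite{LW} shows that it has at least
$q^D/2$ points over $\mathbb{F}_q$ for infinitely many powers $q$ of $p$. Since
the constant in Theorem \ref{main} does not depend on $q$, it follows that
$D \leq dn^2/4+Cdn$. The dimension in characteristic zero agrees with the
dimension in characteristic $p$ for all but finitely many $p$. \end{proof}

{\bf Remarks:}
\begin{enumerate}
\item For $d=3$ the leading term is also attained by triples quite unlike those
in (\ref{block}). Let $n=4t$, and consider strictly block upper triangular
matrices with diagonal blocks of sizes $t,2t,t$. A triple has $15t^2$ entries,
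and commutation imposes $3t^2$ equations. So every component of this commuting
variety has dimension at least $12t^2=3n^2/4$. One of the components contains a
point $(x,0,0)$ with $\rk x^2=n/4$.
\item It is natural to ask whether $\dim C_d(\uu_n)=d \lfloor n^2/4 \rfloor$ for
$d \geq 4$ and large $n$. Our argument loses a bounded amount at each column and
does not decide this.
\end{enumerate}

\section{Symplectic and orthogonal groups} \label{forms}

For the groups of Theorem \ref{classical}, a step of the growth process adds both
a column and a row. The row is determined by the column, and we will see that it
doubles the increase of each relevant statistic.

Let $q$ be odd. Realize the spaces carrying the forms as a chain
$V_{N+2}=kv_0 \oplus V_N \oplus kv_{\infty}$, starting in dimension 0 or 1, where
$v_0,v_{\infty}$ is a hyperbolic pair orthogonal to $V_N$. Order the basis with
$v_0$ first and $v_{\infty}$ last. The isometries lying in $U_N(q)$ form a Sylow
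$p$-subgroup $S_N(q)$. Let $\sy_N$ be the set of $x \in \uu_N$ with
$(xv,w)=-(v,xw)$ for all $v,w \in V_N$. The Cayley transform
$x \mapsto (1+x)(1-x)^{-1}$ is a bijection from $\sy_N$ to $S_N(q)$, and $x$ and
its image are polynomials in each other. Hence $c_3(S_N(q))=|\mathcal{S}_N|$,
where $\mathcal{S}_N \subseteq \T_N$ is the set of commuting triples in $\sy_N$.

For a triple in $\sy_N$, the orthogonal complement of $x_2V_N+x_3V_N$ is
$\ker x_2 \cap \ker x_3$, and this remains true over $\bar{k}$. So $a_P=b_P$ for
every line or plane $P$. Call a statistic {\it symmetric} if it has type (A) or
(B), or is formed from $\mu=(a_P+b_P)/2$. On $\mathcal{S}_N$ the minimum $\rho$
is therefore attained by a symmetric statistic.

The matrices of a triple $Y \in \mathcal{S}_{N+2}$ have the form
\[ y_s=\begin{pmatrix} 0 & m_s^* & \gamma_s \\ 0 & x_s & m_s \\ 0 & 0 & 0
\end{pmatrix}, \]
where $\gamma_s \in k$ and the row $m_s^*$ is determined by the column $m_s$. The
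triple induced on $V_{N+2}/kv_0$ is $X^m$. Thus $X \in \mathcal{S}_N$ and
$m \in Z(X)$, and each pair $(X,m)$ comes from at most $q^3$ triples $Y$.

\begin{lemma} \label{double} In this situation, every symmetric statistic
$\sigma$ satisfies
\[ \sigma(X)+2 \left( \sigma(X^m)-\sigma(X) \right) \leq \sigma(Y) \leq
\sigma(X)+3. \] \end{lemma}

\begin{proof} Let $F$ be a line over $\bar{k}$. Each of $r(Y)$, $a_F(Y)$,
$b_F(Y)$ is the rank of a block matrix whose blocks are linear combinations of
the $y_s$. Ignoring zero rows and columns, deleting the rows indexed by $v_0$
leaves the corresponding matrix for $X^m$. Deleting the columns indexed by
$v_{\infty}$ leaves the matrix for the restriction $X'$ of $Y$ to $v_0^{\perp}$.
Deleting both leaves the matrix for $X$. By the Frobenius rank inequality, each
of these three ranks $R$ satisfies
\[ R(Y) \geq R(X^m)+R(X')-R(X). \]

The form identifies $v_0^{\perp}$ with the dual of $V_{N+2}/kv_0$, and under this
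identification $X'$ is minus the transpose of $X^m$. Transposing a triple
interchanges $a_F$ and $b_F$, and by (\ref{koszul}) it preserves $r$. Hence $r$
and $a_F+b_F$ take the same values on $X'$ as on $X^m$. This gives the first
inequality; for a plane one uses a line which attains the relevant maxima for
$X$, $X^m$ and $Y$.

For the second inequality, the total number of rows and columns deleted is six
for $r$, and three for each of $a_F$ and $b_F$. So the statistics of types (A),
(B), (C), (D) increase by at most $1$, $2$, $3$, $5/2$ respectively. \end{proof}

\begin{proof}[Proof of Theorem \ref{classical}] Fix $X \in \mathcal{S}_N$, and
write $\rho=\rho(X)$, $\tau=\tau(X)$. For each $Y \in \mathcal{S}_{N+2}$ lying
over $X$, choose a symmetric statistic $\sigma$ with $\sigma(Y)=\rho(Y)$, and put
$\theta=\sigma(X^m)-\sigma(X)$. Lemma \ref{double} gives
$\sigma(X) \leq \rho(Y) \leq \rho+3$ and $\rho(Y) \geq \rho+2\theta$. Hence
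\[ \Phi(Y) \geq 3(\rho+2\theta)(N+2-\rho-2\theta)
=\Phi(X)+2(3\rho+3\tau\theta)+12\theta(1-\theta). \]
By Proposition \ref{key}, at most $q^{3\rho+3\tau\theta+O(1)}$ triples $Y$ are
assigned to a given pair $(\sigma,\theta)$. Summing over the pairs,
\[ \sum_{Y \mbox{\scriptsize \ over } X} q^{-\Phi(Y)/2} \leq
q^{-\Phi(X)/2+O(1)}. \]
Induction gives $\sum_{X \in \mathcal{S}_N} q^{-\Phi(X)/2} \leq q^{O(N)}$. Since
$\Phi \leq 3N^2/4$, we obtain $c_3(S_N(q)) \leq q^{3N^2/8+O(N)}$. The upper bound
for all $d \geq 3$ follows from (\ref{reduce}).

For the lower bound, let $h=\lfloor N/2 \rfloor$ and let $A$ be the totally
isotropic subspace spanned by the first $h$ basis vectors. Consider the elements
of $\sy_N$ which kill $A^{\perp}$ and have image in $A$. The product of any two
of them is zero. Through $(v,w) \mapsto (xv,w)$, they correspond to the
alternating forms on $V_N/A^{\perp}$ in the orthogonal case and to the symmetric
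forms in the symplectic case. So there are at least $q^{h(h-1)/2}$ of them, and
$c_d(S_N(q)) \geq q^{dh(h-1)/2}$. \end{proof}

\section{Doubles and cohomology} \label{apps}

We close with the asymptotics of three invariants which are governed by commuting
tuples.

The simple modules of the Drinfeld double of a finite group $G$ over $\mathbb{C}$
are indexed by a conjugacy class together with an irreducible character of the
centralizer \cite{DPR}. Their number is therefore the number of conjugacy classes
of commuting pairs. More generally, Hopkins, Kuhn and Ravenel \cite{HKR} proved
that the Euler characteristic of $BG$ in Morava $K$-theory of height $h$ at the
prime $p$ is the number of conjugacy classes of commuting $h$-tuples of elements
of $p$-power order.

\begin{cor} Let $q$ be a power of $p$ and let $h \geq 2$. The number of conjugacy
classes of commuting $h$-tuples in $U_n(q)$, which is also the height $h$ Morava
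$K$-theory Euler characteristic of $BU_n(q)$ at $p$, equals
\[ q^{(h-1)n^2/4+O(hn)}. \]
In particular, the Drinfeld double of $U_n(q)$ has $q^{n^2/4+O(n)}$ simple
modules. \end{cor}

\begin{proof} The number of classes is $c_{h+1}(U_n(q))/q^{n(n-1)/2}$, so Theorem
\ref{main} applies. \end{proof}

Now let $K$ be an algebraically closed field of characteristic $p$, and let
$U_{n,(d)}$ be the $d$th Frobenius kernel of the algebraic group $U_n$ over $K$.
Suslin, Friedlander and Bendel \cite{SFB1}, \cite{SFB2} proved that the spectrum
of the cohomology ring $H^*(U_{n,(d)},K)$ (taking the even part when $p$ is odd)
is homeomorphic to the scheme of commuting $d$-tuples in $\uu_n$ whose members
have $p$th power zero.

\begin{cor} For all primes $p$ and all $d \geq 3$, the Krull dimension of the
cohomology ring $H^*(U_{n,(d)},K)$ lies between $d \lfloor n^2/4 \rfloor$ and
$dn^2/4+Cdn$. \end{cor}

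\begin{proof} The tuples in question form a closed subset of $C_d(\uu_n)$. This
subset contains all tuples supported on the block $B$ of (\ref{block}), because
such matrices have square zero. Now apply Corollary \ref{dimension}. \end{proof}

\end{document}
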